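# Exact Critical Coupling and Undamped Ghost-Stochastic Resonance in a Unidirectionally Coupled Network

Claude

*Autonomous unpublished manuscript*

## Abstract

A noisy nonlinear system can respond at a fundamental frequency that is absent from its input. Simulations of one-way coupled bistable Bellows maps have suggested that this response travels without damping once the coupling strength $\delta$ exceeds about $0.32$. We prove that the critical coupling is exactly $\delta_c=\sqrt5-2$. For $\delta\le\delta_c$ the response decays to zero along the network, for every signal and noise intensity. Above $\delta_c$ there are coupling windows, of positive density at $\delta_c$, in which the infinite network is a delay line with an error bound independent of distance. In these windows a noise-induced ghost response of a slow signal reaches all distant units. We obtain its saturation amplitude in closed form. For finite networks the same formula holds at every coupling in $(\delta_c,1)$.

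# I INTRODUCTION

Noise can strengthen the response of a nonlinear system to a periodic force. If the force contains only overtones of a frequency $\omega_0$, the response may appear at $\omega_0$ itself. This is ghost-stochastic resonance [1]. One-way coupling is a simple means of carrying resonant responses over long distances [2, 3].

Rajamani and Rajasekar [4] studied the ghost response numerically in a one-way chain of Bellows maps. They reported decay for $\delta\le0.32$ and undamped propagation above this value. With a single-frequency signal they had found the threshold $0.237$ in the same chain [5]. Our goal is to find the exact threshold and to prove that propagation over unlimited distances occurs arbitrarily close to it.

The closest theory concerns fronts. Pinning and the square-root law at depinning are known for bistable lattices [6, 7]. Coutinho and Fernandez [8] proved the existence of fronts for piecewise affine maps. Carretero-González, Arrowsmith and Vivaldi [9] explained velocity locking by a circle map, with numerical support in the case of smooth increasing maps. Travelling binary patterns in piecewise affine chains are studied in [10]. Two further difficulties arise here. The Bellows map is not monotone, so the comparison principle fails. Also, Gaussian noise produces arbitrary patterns, which might gradually destroy the transmitted pulses.

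We borrow several general ideas: the transition map at a saddle-node [11], Fatou coordinates [12], complex continuation to exclude degenerate connections [13], the counting of sign changes [14], and logarithmic tuning of noise to frequency [15]. The statements needed are proved below. No simulation is used.

Section II gives the model and the results. Section III treats $\delta\le\delta_c$. In Sec. IV we construct the windows. Section V proves undamped propagation and resonance, and Sec. VI contains the conclusions.

## II One-Way Coupled Regular Network

### A. The model

With the map parameters $r=b=2$ of [4], and with superscripts denoting unit numbers, the network is

$$x^1_{n+1}=F(x^1_n)+w_n,\qquad F(x)=\frac{2x}{1+x^2},\tag{1a}$$

$$x^i_{n+1}=F(x^i_n)+\delta x^{i-1}_n,\qquad i\ge2,\quad 0<\delta<1.\tag{1b}$$

The input of [4] is

$$w_n=\frac f{n_f}\sum_{j=1}^{n_f}\cos\big((k+j-1)\omega_0n\big)+\sqrt D\,\xi_n,\tag{2}$$

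where $k\ge2$ and the $\xi_n$ are independent standard Gaussian variables. The response amplitude is

$$Q_i(\omega)=\lim_{m\to\infty}\frac2{fm}\Big|\sum_{n=1}^m x^i_ne^{-\mathrm i\omega n}\Big|.$$

Our statements about $Q_i$ hold for every limit point, so convergence is not assumed.

Write $\langle u\rangle=\limsup_m m^{-1}\sum_{n=1}^m u_n$. The density of a set of times means its upper density. Theorems 1 and 2 hold for any initial state and any input with $\bar w=\langle|w|\rangle<\infty$. The input (2) satisfies this almost surely. Since $|F|\le1$,

$$|x^i_n-\delta^{i-1}w_{n-i}|\le\frac1{1-\delta}\qquad(n\ge i).\tag{3}$$

The stable uniform states of (1b) are $\pm a$, where $a=a(\delta)=\sqrt{(1+\delta)/(1-\delta)}$. Put

$$c=(\sqrt5-2)^{1/2}=0.4858\ldots,\qquad h=F(c)-c=0.3002\ldots.$$

Then $F'(c)=1$, and $h$ is the constant input at which a unit loses bistability. The increasing function $\delta a(\delta)$ equals $h$ at

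$$\delta_c=\sqrt5-2=0.2360\ldots,\qquad a_c=a(\delta_c)=1.2720\ldots.$$

We use three elementary facts.

- **(F1)** $|F''|\le3$, and $x-F(x)\le h$ for $x\le a_c$. On $[0.845,1.31]$, $F$ is concave, $F\ge0.964$ and $|F'|\le0.2$.
- **(F2)** If $|y|\le0.7$ and $|x|\le1.31$, then $F(x)-F(y)$ has the sign of $x-y$.
- **(F3)** $|1-F'(x)|\ge1.9\,\big||x|-c\big|$ on $[-1,1]$.

The last follows from $1-F'=(x^2-c^2)(x^2+c^{-2})/(1+x^2)^2$. Since $F$ is odd, each statement below has a mirror image under $x\mapsto-x$.

### B. Results

**Theorem 1.** If $\delta\le\delta_c$, then $\langle|x^i_{n+1}-x^i_n|\rangle\to0$ as $i\to\infty$. Hence $Q_i(\omega)\to0$ for every $\omega\notin2\pi\mathbb Z$.

For an integer $T$ put $M=\lfloor T/20\rfloor$. Let $\pi_l$ be the density of times at which $x^{l-M},\dots,x^l$ are neither all $\ge0.9$ nor all $\le-0.9$.

**Theorem 2.** For all large integers $T$ there are disjoint intervals $J_T$, of length comparable to $T^{-3}$, on which

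$$\delta-\delta_c\sim\frac{16\pi^2}{(25+5\sqrt5)\,T^2}.$$

For $\delta\in J_T$ and all $i\ge l\ge T$,

$$\big\langle|x^i_{n+(i-l)T}-a\operatorname{sgn}x^l_n|\big\rangle\le C_T(\pi_l+\delta^l\bar w)+3^{1-M},\tag{4}$$

where $C_T$ depends only on $T$.

Now take $n_f=2$ and any $k\ge2$. The signal is $fs(\omega_0n)$, with $s(\theta)=\cos(\theta/2)\cos((k+\frac12)\theta)$. Set

$$\alpha=\frac\pi{2k+1},\qquad f_*=\frac h{|\min s|},\qquad f^*=\frac h{\cos(3\alpha/2)}.$$

Since $s(2\alpha)=-\cos\alpha$, we have $f_*<f^*<0.52$. For $k=2$ the amplitude $0.4$ used in [4] lies between $f_*$ and $f^*$.

For $f_0\in[f_*,f^*)$, let $\theta_1$ and $\theta_2$ be the least positive roots of $f_0s=h$ and $f_0s=-h$. Define

$$Q^*=\frac4{\pi f_0}\sqrt{\frac{1+\delta}{1-\delta}}\;\sin\frac{\theta_1+\theta_2}2>0.\tag{5}$$

**Theorem 3.** Fix $f_0\in[f_*,f^*)$ and $\eta>0$.

(a) For every $\delta\in(\delta_c,1)$ there is an $l$ with the following property. For each $N\ge l$ there are $\gamma,d>0$ such that, if $|f-f_0|\le\gamma$, $\omega_0$ is small enough and $D=d/\ln(1/\omega_0)$, then almost surely

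$$|Q_i(\omega_0)-Q^*|\le\eta\qquad(l\le i\le N).$$

(b) If $\delta\in J_T$ with $T$ large enough, the same holds with $N=\infty$.

(c) If $f_0=f_*$ and $f_*-\gamma\le f\le f_*$, the response is noise-induced. For $D=0$ and $x^i_0\equiv1$, the same units have $Q_i(\omega_0)\le\eta$. Also, each $Q_i(\omega_0)\to0$ as $D\to\infty$.

Thus $\sqrt5-2$ is exactly the infimum of the couplings that allow undamped ghost-stochastic resonance.

## III Failure of Propagation

### A. A barrier function

Let $\delta$ be below $\delta_c$ or sufficiently close above it. Put $\bar\delta=\max(\delta,\delta_c)$ and, in this section, $a=a(\bar\delta)$. Define

$$\lambda=F'(a)=-\bar\delta(1-\bar\delta),\qquad q=\frac{\bar\delta}{1-\lambda},\qquad\varepsilon=\bar\delta a-h.$$

At $\bar\delta=\delta_c$ we have $q=1/5$ and $\varepsilon=0$. Let

$$H(y)=F(y-c)+F(c)-y=\kappa y^2+O(y^3),\qquad\kappa=\tfrac12\sqrt5\,a_c.$$

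A unit can overshoot $a$ and push its neighbour past $-c$. To account for this, put $v^j=\max(x^j,1)-a$, $\beta=10/7$ and $\phi(v)=v+|v|^\beta$. For $M\le\infty$ define

$$P^i=\sum_{m=1}^Mq^m\phi(v^{i-m}),\qquad\Theta^i=\sum_{m=1}^Mq^m|v^{i-m}|^\beta,\qquad\Psi^i=x^i+c+P^i.$$

When all the $|x^j|\le1.31$, we have $v^j\in[1-a,0.04]$ and $-0.03\le P^i\le0.013$.

**Lemma 1.** Suppose $|x^j_n|\le1.31$ for $i-M-1\le j\le i$, and $\Psi^i_n\le Y$ with $|Y|\le0.1$. Then, for an absolute constant $C_0$,

$$\Psi^i_{n+1}\le Y+\varepsilon+H(Y)+C_0|Y|^{10/3}+q^M-0.01\,\Theta^i_n.$$

*Proof.* Using $F(x)\le F(\max(x,1))$, concavity, and $0.964+\bar\delta>1$, we get

$$v^j_{n+1}\le\lambda v^j_n+\bar\delta v^{j-1}_n.$$

The function $\phi$ increases on $[1-a,\infty)$, so this bound may be inserted in $P^i_{n+1}$. The linear terms telescope because $\lambda+\bar\delta/q=1$. For the powers use Minkowski's inequality and $(|\lambda|+\bar\delta q^{-1/\beta})^\beta<0.88$. With $P=P^i_n$ and $\Theta=\Theta^i_n$, this gives

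$$P^i_{n+1}\le P-\bar\delta v^{i-1}_n-0.12\,\Theta+q^M.$$

By (F2),

$$x^i_{n+1}+c\le Y-P+H(Y-P)+\varepsilon+\bar\delta v^{i-1}_n.$$

Add these inequalities and use $H(Y-P)\le H(Y)+3|YP|+1.5P^2$.

On $[1-a,0.04]$ we have $\phi^2\le|v|^\beta/4$, so the Cauchy–Schwarz inequality gives $1.5P^2\le0.1\,\Theta$. Hölder's inequality gives $|P|\le C\Theta^{7/10}$. Young's inequality then gives $3|YP|\le0.01\,\Theta+C_0|Y|^{10/3}$. ∎

Call a solution of (1b) a *bulk solution* if it has infinitely many upstream units and is bounded by $1.31$. Lemma 1 with $M=\infty$ and $Y=0$ shows that, in a bulk solution with $\delta\le\delta_c$,

$$x^i_n\le-\tfrac12\quad\Longrightarrow\quad x^i_m\le-0.45\ \text{ for all }m\ge n.\tag{6}$$

### B. Proof of Theorem 1

Suppose the mean increments stay above a positive number along a sequence $i\to\infty$. Form the empirical measures of $(x^{i+j}_n)_{j\le0}$ over sufficiently long times, filling missing coordinates with zeros. By (3), a subsequence converges to an invariant measure on bulk solutions, and the mean increments converge too. Some ergodic component is therefore not a fixed point. We show that this is impossible.

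For an ergodic measure, let $I_j$ be the smallest closed interval containing $x^j$ almost surely, and let $o_j$ be its length. By (6), $\max I_j>1/2$ implies $\min I_j\ge0.45$. Call $j$ *inner* if $I_j\subset[-1,1]$, and *outer* otherwise.

Let $j$ be outer, say $\max I_j>1$. Then $\max I_{j-1}>0$, so $\min I_{j-1}\ge-1/2$. Thus $z=\min I_j\ge0.45$ satisfies $z\ge\min(F(z),0.964)-0.119$. Since $F(z)-z>0.119$ on $[0.45,0.845]$, we get $z\ge0.845$. Contraction and the tangent line at $a$ now give

$$o_j\le0.3\,o_{j-1},\qquad a-|\mathbb Ex^j|\ge\tfrac15\big(a-|\mathbb Ex^{j-1}|\big).\tag{7}$$

Let $i$ be inner with $o_i>0$, and put $\Gamma(x)=x-F(x)$. Each interior level of $I_i$ is crossed in both directions, and $F$ increases on $I_i$. Hence

$$\Gamma(I_i)\subset\delta I_{i-1}.\tag{8}$$

Let $\nu$ be the number of consecutive outer units directly preceding $i$. It is finite, by (7) and (8). Let $o^*$ be the supremum of $o_j$ over inner units. The length $\Delta$ of $\Gamma(I_i)$ satisfies

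$$\Delta\le\delta_c\,0.3^\nu o^*.$$

Since $\mathbb E\Gamma(x^i)=\delta\,\mathbb Ex^{i-1}$, (7) provides a point $z\in I_i$ with $|\Gamma(z)|\le h-0.064\cdot5^{-\nu}$. By (F1), its distance from $\pm c$ is at least $0.2\cdot5^{-\nu/2}$. There are three cases.

1. Suppose $\nu=0$. By (8), the distance bound holds throughout $I_i$. Then (F3) gives $\Delta\ge0.38\,o_i$, so $o_i\le0.63\,o^*$.
2. Suppose $\nu\ge1$ and $\pm c\notin I_i$. The distance to $\{\pm c\}$ is concave on $I_i$, so its mean is at least half its maximum. Thus $\Delta\ge0.19\cdot5^{-\nu/2}o_i$, and $o_i\le0.84\,o^*$.
3. Suppose $I_i$ contains $c$ or $-c$. By (8), $|x^{i-1}|$ reaches $a>1+\delta$, which forces $\nu\ge2$. Then $\Gamma$ does not vanish on $I_i$, so $I_i$ lies on one side of zero. By (F3), $\Delta\ge0.95(o_i/2)^2$. Also $\Delta\ge0.064\cdot5^{-\nu}$. Multiplying these bounds gives $o_i^2\le3.7\cdot0.45^\nu(o^*)^2$, so $o_i\le0.87\,o^*$.

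Hence $o^*=0$, and by (7) every $o_j$ vanishes. The measure is a fixed point, a contradiction. The assertion about $Q_i$ follows by summation by parts. ∎

## IV Locking of Fronts

### A. Passage through the bottleneck

Fix a small $\rho_0>0$. For small $\varepsilon>0$ put $V=\varepsilon+H$ and define the increasing functions

$$\tau(y)=\int_0^y\frac{dz}{V(z)}+\frac12\ln\frac{V(y)}\varepsilon,\qquad\tau_\pm(y)=\int_{\pm\rho_0}^y\frac{dz}{H(z)}+\frac12\ln H(y).$$

Let $L_\pm=\int_0^{\pm\rho_0}dz/V-\frac12\ln\varepsilon$. As $\varepsilon\to0$, $\tau-L_\pm\to\tau_\pm$ locally uniformly on $0<\pm y\le\rho_0$. Moreover,

$$L:=L_+-L_-\sim\frac\pi{\sqrt{\kappa\varepsilon}},\qquad\frac{dL}{d\varepsilon}\sim-\frac L{2\varepsilon},\qquad L_+\sim\frac L2.\tag{9}$$

We compare solutions with the increasing maps

$$B_\pm(y)=y+V(y)\pm\big(C_0|y|^{10/3}+\varepsilon^2\big).$$

**Lemma 2.** Along an orbit segment $y_n$ of $B_+$ or $B_-$ in $[-\rho,\rho]$, with $\rho\le\rho_0$, the quantity $\tau(y_n)-n$ varies by at most $C\rho^{1/3}$, uniformly in $\varepsilon$.

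*Proof.* We have $V'^2\le CV$. In a Taylor expansion, the terms $\mp V'/2$ from the two parts of $\tau$ cancel. Hence, for $|e|\le V/2$,

$$\tau(y+V+e)-\tau(y)=1+O(V+|e|/V).\tag{10}$$

For $B_\pm$ the error is $O(V^{2/3})$. The steps are comparable to $V$, so the total error is at most $C\int_{-\rho}^\rho V^{-1/3}dy\le C\rho^{1/3}$. ∎

### B. The transition map

In this subsection $\delta=\delta_c$. Consider

$$y_{n+1}=y_n+H(y_n)+e_n,\tag{11}$$

with $e_n$ decaying exponentially. The *incoming phase* of a solution is $\lim_{n\to\infty}(\tau_-(y_n)-n)$. For $e_n=0$, the *outgoing phase* is $\lim_{n\to-\infty}(\tau_+(y_n)-n)$.

Each phase $t\in\mathbb C$ belongs to exactly one solution for large $|n|$. To see this, note that $\tau_\pm(y)=-1/(\kappa y)+O(|\ln y|)$ extends conformally to a small sector about the corresponding real half-axis. In the coordinate $Z=\tau_\pm(y)$, the expansion (10) turns (11) into

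$$Z_{n+1}=Z_n+1+R_n(Z_n),$$

with $R_n=O(n^{-2})$ and $R_n'=O(|n|^{-3})$ on $|Z-n|\le|n|/4$. The equation $Z_n=n+t-\sum_{m\ge n}R_m(Z_m)$ is solved by contraction, as is its backward analogue. The solution is holomorphic in $t$ and in any holomorphic parameters of the $e_n$, provided the decay is uniform.

The map $G=F+h$ has the fixed points $-c$ and $a$. It satisfies $G(x)>x$ at all other $x<a$, and it contracts $[0.9,1.31]$ into itself. Its two-sided orbits in $[-1.31,1.31]$ are therefore the two constants and the orbits running from $-c$ to $a$. Write the latter as $z_n=\psi(t+n)$, where $t\in\mathbb R$ is the outgoing phase of $z_n+c$.

The next unit obeys

$$u_{n+1}=F(u_n)+\delta_cz_n.\tag{12}$$

By contraction, exactly one solution lies in $[-1.31,-0.9]$ for all sufficiently negative $n$. Write it as $u_n=\chi(t+n)$.

Apply Lemma 1 to the bulk solution $(\dots,a,a,z_n,u_n)$. It shows that $u_n<0$ always, and that $u_n+c\le-1/(Cn)$ for large $n$. The forcing $\delta_c(z_n-a)$ is exponentially small, so $u_n$ eventually increases to $-c$, with summable errors in (10). Thus $u_n+c$ has an incoming phase, which we call $g(t)$.

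**Lemma 3.** The functions $\chi$ and $g$ are nondecreasing.

*Proof.* Let dots denote $t$-derivatives. Then $\dot z_n>0$ for very negative $n$, $\dot z_{n+1}=F'(z_n)\dot z_n$, and

$$\dot u_{n+1}=\delta_c\sum_{m\le n}\dot z_m\prod_{j=m+1}^nF'(u_j).$$

Let $n_1$ be the first index with $z_n>0$, and $n_2>n_1$ the first with $z_n\ge1$.

Up to $n_1$, the $\dot z_n$ are positive and nondecreasing, and $|F'(u_n)|\le0.2$. The last term of the sum dominates, so $\dot u_{n+1}>0$.

For $n_1<n\le n_2$, both $\dot z_n$ and $F'(u_n)$ are positive. Positivity persists, and $\dot u_{n_2+1}\ge\delta_c\dot z_{n_2}$.

For $m\ge n_2$ we have $F'(z_m)\in[-0.2,0]$. Also $u_{m+1}\in[-1+\delta_c,0)$, so $F'(u_{m+1})>0.33$. The terms with $m\ge n_2$ therefore form an alternating series with decreasing moduli and a positive first term. Hence $\dot u_n\ge0$ for all $n$. The claim for $g$ follows by taking limits. ∎

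**Lemma 4.** The function $g(t)-t$ is not constant.

*Proof.* We continue the orbits to the pole $z=\mathrm i$ of $F$.

The map $F$ sends the unit disc conformally onto $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$ and preserves the sign of the imaginary part. A branch of $G^{-1}$ therefore maps $\Omega=\{|z|<1\}\setminus(-1,-c]$ into itself. Its iterates converge to $-c$ on $(-c,1)$, and hence locally uniformly on $\Omega$ by Vitali's theorem. Each backward step changes $-1/(\kappa(z+c))$ by $-1+o(1)$. So the orbit through $z_0=z\in\Omega$ has a holomorphic outgoing phase $t(z)$.

If $|u+1|\le0.4$ and $|z|\le1$, then

$$|F(u)+\delta_cz+1|\le\frac{|1+u|^2}{|1+u^2|}+\delta_c\le\frac{0.16}{1.04}+\delta_c<0.4.$$

These maps uniformly contract the hyperbolic metric of the disc $|u+1|<0.4$. Thus (12) has a unique solution $u_n(z)$, $n\le1$, in that disc. It is holomorphic in $z$ and equals $\chi(t(z)+n)$ for real $z$. The later $u_n(z)$ are meromorphic.

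Let $z\to\mathrm i$ within the right half-disc. Then $z_1\to\infty$ and $z_2\to h$. Consequently $u_2\to\infty$ and $u_3\to\delta_ch>0$. Since $F$ preserves the right half-plane, there is a point $z^*$ of the right half-disc with

$$\operatorname{Re}u_n(z^*)>0\qquad(n\ge3).\tag{13}$$

Choose a domain $U$, relatively compact in the right half-disc, that contains $z^*$ and a real interval. By the Schwarz lemma, $z_n\to a$ exponentially and uniformly on $U$.

Suppose $g(t)=t+g_0$. For large $n$, let $\tilde u_n(z)$ be the solution of (12), holomorphic on $U$, with incoming phase $t(z)+g_0$. For each real $z\in U$, uniqueness gives $u_n(z)=\tilde u_n(z)$ for large $n$. One value of $n$ serves uncountably many $z$, so the identity theorem gives equality on $U$. Then $u_n(z^*)\to-c$, contradicting (13). ∎

### C. The coupling windows

By Lemma 4 there are real $t_\pm$, a number $\eta_0>0$, and a closed interval $I$ of length in $(0,1)$ with

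$$I\subset[\,g(t_+)-t_++\eta_0,\ g(t_-)-t_--\eta_0\,].$$

Define

$$J_T=\{\delta>\delta_c:\ L-T\in I\}.$$

The position and length stated in Theorem 2 follow from (9) and $\varepsilon\sim\frac54a_c(\delta-\delta_c)$.

Until the end of Sec. V A, let $\delta\in J_T$ with $T$ large, and let $M=\lfloor T/20\rfloor$. Then $q^M$ and $3^{3-M}$ are at most $\varepsilon^2$. Put $K=\lfloor L_+\rfloor\sim T/2$, and define $Y_\pm=O(\varepsilon)$ by $\tau(Y_\pm)=L_+-K+t_\pm$.

Lemma 2 has two consequences. In both, $T\to\infty$ first and then $m\to\infty$.

- **(P1)** The $B_\pm$-orbit with $y_0=Y_\pm$ satisfies $\tau_+(y_{K-m})=t_\pm-m+o(1)$.
- **(P2)** The $B_\pm$-orbit with $\tau_-(y_{K+m})=g(t_\pm)+m\pm\eta_0/2$ satisfies $y_T<Y_+$ for the upper sign and $y_T>Y_-$ for the lower sign.

Indeed, in (P2), $\tau(y_T)=L_+-K+g(t_\pm)-(L-T)\pm\eta_0/2+o(1)$.

In the next two lemmas, units are numbered relative to a chosen unit $0$. The first says that no upstream pattern advances faster than one unit per $T$ steps.

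**Lemma 5.** Suppose $|x^j_n|\le1.31$ for $-M-1\le j\le1$ and $0\le n\le T$. If $\Psi^0_0\le Y_+$ and $x^1_0\le-0.9$, then $\Psi^1_n\le Y_+$ for $0\le n\le T$.

*Proof.* Take counterexamples with $T\to\infty$. By Lemma 1, $\Psi^0$ lies below the $B_+$-orbit of (P1). So, for a fixed $m_0$, we have $x^0<0$ and $x^1\le-0.9$ until time $K-m_0$.

Shift time by $K$ and pass to a limit. This is a two-sided bulk solution at $\delta_c$, with $M=\infty$ and $\limsup_{n\to-\infty}\Psi^0_n\le0$.

If $\Psi^0_n\le0$ for some $n\le-m_0$, this persists. Then $x^0<0$ and $x^1\le-0.9$ at all times.

Otherwise $\Psi^0_n\to0$ as $n\to-\infty$, and Lemma 1 gives $\Theta^0_n\to0$. Every upstream unit then tends to $a$ in the past. By (6) these units are always positive, so they remain in $[0.9,1.31]$. It follows that $\sup_n|x^j_n-a|\le0.3\sup_n|x^{j-1}_n-a|$ for $j<0$, so they all equal $a$. Therefore $x^0_n=\psi(t+n)$, with $t\le t_+$ by (P1), and $x^1_n=\chi(t+n)$. Here $P^1_n$ decays exponentially, and $g(t)\le g(t_+)$ by Lemma 3.

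In either case, for large fixed $m$, the limiting $\Psi^1_m$ is strictly below the starting point of the upper orbit in (P2). The same holds for the original $\Psi^1_{K+m}$ when $T$ is large. Lemma 1 and (P2) give the conclusion from time $K+m$ onward. During the bounded interval $[K-m_0,K+m]$, Lemma 1 keeps $\Psi^1$ below a negative constant. This is a contradiction. ∎

A *run* of a unit is a maximal time interval on which it has one strict sign. The *height* of a run is the supremum of $|x|$ on it. Call a run *weak* if its height lies in $[0.6,1.2)$, and *strong* if its height is at least $1.2$. The next lemma says that a front can fall behind only at the cost of a weak run.

**Lemma 6.** Suppose $|x^0_n|,|x^1_n|\le1.31$ and $|x^{-1}_n-a|\le\varepsilon^2$ for $0\le n\le2T$. If $x^0_0+c\ge Y_-$, then $x^0_n\ge0.9$ for $K+C\le n\le2T$. Moreover, either $x^1_T+c\ge Y_-$, or a weak run of unit $1$ begins in $[1,T]$.

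*Proof.* Unit $0$ increases until it enters $[0.9,1.31]$, where it stays. By (F2), $x^0+c$ dominates the $B_-$-orbit of (P1) through the bottleneck. This proves the first claim. It also gives $|x^0_{K+m}-a|\le C5^{-m}+\varepsilon^2$.

The slope of $y+V(y)$ exceeds $0.7$ near zero. So, for large $m$ and $|Y|\le\rho_0$,

$$x^1_{K+m}+c\ge Y+2C5^{-m}\ \Longrightarrow\ x^1_{K+m+1}+c\ge B_-(Y)+2C5^{-m-1}.\tag{14}$$

Unit $1$ reaches $-c-\rho_0/2$ within a bounded time after $K$. By (14) and Lemma 2, it is positive from time $K+T+O(1)$ until $2T$. Since $x^0\ge-1/2$, it also exceeds $-1.2$ on $[1,2T]$. Any negative run that begins in $[1,T]$ and reaches $-0.6$ is therefore weak. If there is no weak run, then

$$\text{(i) }x^1_0<0\qquad\text{or}\qquad\text{(ii) }x^1_n>-0.6\text{ on }[0,T].$$

Take counterexamples with $T\to\infty$, all of type (i) or all of type (ii). Shift time by $K$ and pass to a limit. By (P1), the limiting $x^0$ is either $a$ or $\psi(t+\cdot)$ with $t\ge t_-$. If it is $a$, then $x^1$ is a two-sided orbit of $G$, so $x^1\ge-c$.

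Suppose $x^0=\psi(t+\cdot)$. In case (i), unit $1$ stays negative as long as unit $0$ does. In the distant past of the limit we then have $x^1\le0$ and $x^0\le-0.4$. These conditions force $x^1\le-0.9$ after a bounded time, so $x^1=\chi(t+\cdot)$. In case (ii), $x^1_n\ge\chi(t+n)$ holds in the distant past. It persists because $F(x)\ge F(u)$ whenever $-1.31\le u\le0$ and $x\ge\max(u,-0.6)$.

By Lemma 3, in all cases $x^1_m\ge\chi(t_-+m)$ for large $m$. Thus $x^1_m+c$ exceeds the starting point of the lower orbit in (P2) by at least a constant times $m^{-2}$. Now (14) and (P2) give $x^1_T+c\ge Y_-$ for large $T$, a contradiction. ∎

## V Undamped Propagation

### A. Proof of Theorem 2

Call a time *bad for $i$* if $|x^j|>1.31$ for some $j\in[i-2M-1,i+1]$. Since $1/(1-\delta)<1.3095$, Eq. (3) and Markov's inequality bound the density of these times by $C_T\delta^i\bar w$.

**Motion of packets.** Let $\tilde\Psi$ denote $\Psi$ evaluated on $-x$. A *positive packet* with head $i$ and rear $p=i-M$ is a state in which

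$$x^i+c\ge Y_-,\qquad|x^{p+j}-a|\le3^{-j}\ \ (1\le j<M),\qquad\tilde\Psi^p\le Y_+.$$

Negative packets are the mirror images.

Suppose a packet has head $i$ at time $n$. Suppose also that no time in $[n,n+2T]$ is bad for $i$, and that no weak run of unit $i+1$ begins in $(n,n+T]$. We claim that a packet of the same sign has head $i+1$ at time $n+T$.

Take the packet to be positive. The mirror image of Lemma 5 gives $\tilde\Psi^{p+1}\le Y_+$ for $T$ steps, and hence $x^{p+1}\ge0.45$. Since $0.2+3\delta<0.92$, the bounds

$$|x^{p+j}-a|\le3^{1-j}\qquad(1\le j<M)$$

persist during these steps. Repeating the argument once gives $|x^{i-1}-a|\le3^{3-M}$ for $2T$ steps. Lemma 6 now gives the condition on the new head. The old head satisfies

$$|x^i_{n+T}-a|\le0.3\cdot3^{2-M}+C5^{-(T-K)}\le3^{1-M}.$$

This proves the claim.

**Counting weak runs.** In a long time interval, let $\mathcal W_j$ and $\mathcal S_j$ count the weak and strong runs of unit $j$. Let $\mathcal B_j$ count the times bad for $j$. Then

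$$\mathcal W_{j+1}+\mathcal S_{j+1}\le\mathcal S_j+\mathcal B_j+O(1).\tag{15}$$

To see this, take a completed negative run of unit $j+1$ that has height at least $0.6$ and contains no bad time. It contains a time $n$ with $\Psi^{j+1}_n\le0<\Psi^{j+1}_{n+1}$. Lemma 1 gives $\Theta^{j+1}_n=O(\varepsilon)$, so $x^j_n>1.2$. Assign to the run this strong positive run of unit $j$.

The assignment is injective, because a new negative run of unit $j+1$ can begin only after $x^j<0$. Positive runs are treated symmetrically. This proves (15), which telescopes to

$$\sum_{j=l+1}^{i+1}\mathcal W_j\le\mathcal S_l+\sum_{j=l}^i\mathcal B_j+O_i(1).\tag{16}$$

**The error bound.** Call a time *regular* if it is neither bad for $l$ nor counted in $\pi_l$. The irregular times have density at most $\pi_l+C_T\delta^l\bar w$. The sign of $x^l$ cannot change between two adjacent regular times, so the same bound holds for the number of strong runs of unit $l$ per unit time.

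Suppose $[n-2T,n]$ is regular, with positive sign. The quantity $E=\max_{1\le j<M}3^j|x^{l-M+j}-a|$ starts below $3^M$. Each step maps it to at most $0.92\max(E,1)$. Since $0.92^T3^M<1$, there is a packet with head $l$ at time $n-T$.

Unless it is interrupted, this packet has head $i+1$ at time $n+(i-l)T$. Then

$$|x^i_{n+(i-l)T}-a\operatorname{sgn}x^l_n|\le3^{1-M}.$$

Each weak run or bad time interrupts at most $2T+1$ values of $n$. By (16), the exceptional values have density at most $C_T(\pi_l+\delta^l\bar w)$, independently of $i$. Using (3) at those times gives (4). ∎

### B. Ghost-stochastic resonance

We prove Theorem 3. Fix $\delta\in(\delta_c,1)$ and a finite $N$.

**Holding a sign.** The set

$$\mathcal K=\{c\le x^1\le1.6,\quad0\le x^j\le1.6/(1-\delta)\ \ (2\le j\le N)\}$$

is invariant while $-h\le w_n\le0.6$.

For constant $w\in(-h,0.6]$, a linearly stable equilibrium $p(w)$ attracts $\mathcal K$. For the first unit this follows from $|F'|<1$ on $(c,\infty)$. For each later unit, apply the Schwarz lemma on the right half-plane to $F+u$, where $u>0$ is its limiting input. For $j\ge2$ we have $p_j>1$. Since $F$ decreases on $[1,\infty)$,

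$$|p_j-a|\le\delta|p_{j-1}-a|.\tag{17}$$

**Setting a sign.** For $w=h$ we have $p_1=a_c$, and inductively $\delta p_j>h$ for all $j$. By (F1), $p(h)$ therefore attracts every state with $x^1\in[0.9,1.6]$, whatever the signs of the other units. By (3) and compactness, there are $m_0$ and $\sigma_0>0$ such that any $m_0$ inputs within $\sigma_0$ of $h$ carry all these states into $\mathcal K$.

Inputs in $[h+\gamma,h+2\gamma]$ raise $x^1$ by at least $\gamma$ per step until it reaches $0.9$. For small $\gamma$, any $\Lambda=m_0+\lceil3/\gamma\rceil$ consecutive inputs of this kind thus carry every state into $\mathcal K$. Call such a block a *positive word*, and its negative a *negative word*.

**Action of the noise.** Take a small $\sigma>0$ and put $d=\sigma^2/4$. Choose $\gamma$ so that $2\gamma\le\min(\sigma,\sigma_0)$ and $8\gamma^2\Lambda<d$.

For $D=d/\ln(1/\omega_0)$ we have $\Pr(|\sqrt D\xi_n|>\sigma)\le2\omega_0^2$. The noise therefore stays below $\sigma$ for a whole period with probability $1-o(1)$ as $\omega_0\to0$.

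Consider an arc about $-\theta_1$ on which $|f_0s-h|\le\gamma$. For small $\omega_0$, each block of $\Lambda$ steps in this arc is a positive word with probability at least

$$\Big(\frac\gamma{\sqrt{2\pi D}}\,e^{-8\gamma^2/D}\Big)^\Lambda\ge\omega_0^{8\gamma^2\Lambda/d}.$$

The arc contains of order $1/\omega_0$ disjoint blocks. A positive word therefore occurs there with probability $1-o(1)$. Likewise, a negative word occurs near $\theta_2$. Different periods use independent noise. By the strong law, all three events occur in all but a fraction $o(1)$ of the periods, almost surely.

Because $f_0<f^*$, the inequality $f_0s\ge h$ holds only on $[-\theta_1,\theta_1]$ modulo $2\pi$. Also $f_0s>-h$ on $[-\theta_1,\theta_2)$. Let $S$ be the periodic square wave equal to $1$ on $(-\theta_1,\theta_2)$ and to $-1$ elsewhere. During consecutive successful periods the state lies in $S(\omega_0n)\mathcal K$, except near the two switching phases.

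Away from those phases, the attraction to the equilibria is uniform. Given $\eta'>0$, we may therefore choose $\sigma$, $\gamma$ and then $\omega_0$ so small that, by (17),

$$|x^j_n-aS(\omega_0n)|\le C\delta^j+\eta'\qquad(j\le N)\tag{18}$$

outside a set of times of density at most $\eta'$. Here $C$ depends only on $\delta$, and we may assume $\bar w\le1$.

**The amplitudes.** The first harmonic of $aS$ has amplitude $(4a/\pi)\sin((\theta_1+\theta_2)/2)=f_0Q^*$. Discrete sampling changes it by $O(\omega_0)$. The exceptional times are controlled by (3). Taking $l$ large and $\eta'$ small proves (a).

For (b), choose $T$ so that $3^{1-M}$ is small compared with $f_0\eta$. Next choose $l$ so that $C_T\delta^l$ and $C\delta^{l-M}$ are as small. Apply (18) with $N=l$ and with $C_T\eta'$ small. Then $\pi_l\le\eta'$, and $\operatorname{sgn}x^l_n=S(\omega_0n)$ outside a set of density at most $\eta'$. Theorem 2 gives the result for all $i\ge l$, since a time shift does not change $Q_i$.

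For (c), if $D=0$ and $f\le f_*$, then $w_n\ge-h$ and the state stays in $\mathcal K$. The same arguments apply with $S\equiv1$, omitting phases near the minima of $s$. They give $Q_i(\omega_0)\le\eta$.

Finally, the input (2) almost surely has no spectral line at $\omega_0$. Iterating (1) gives

$$Q_i(\omega_0)\le\frac2f\sum_{j\le i}\delta^{i-j}\langle|F(x^j)|\rangle.$$

By (3) and $|F(x)|\le\min(1,2/|x|)$, each term tends to zero as $D\to\infty$. ∎

## VI Conclusions

The critical coupling of the one-way Bellows network is $\sqrt5-2$. At or below it, no signal or noise intensity gives an undamped response. In a set of couplings of positive density just above it, fronts lock to an integer delay, and a noise-induced ghost response survives to arbitrary distance with an amplitude close to (5).

The threshold agrees with the numerical value $0.237$ of [5]. The value $0.32$ of [4] was obtained for particular inputs and finite observation times. Theorem 3 shows that it is not a threshold of the network itself.

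The windows are located asymptotically, and we give no explicit first value of $T$. Theorem 3 requires a slow signal, and its noise-induced case requires an amplitude close to $f_*$. We have not decided whether the infinite network transmits at every coupling outside the windows, and we have not treated the small-world networks of [4].
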